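# Classification of tame blocks of restricted Lie algebras and of their indecomposable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of the tame blocks of the reduced enveloping algebras of an arbitrary restricted Lie algebra over an algebraically closed field of characteristic $p>2$. Each of them is Morita equivalent to one of an explicit family of symmetric special biserial algebras $\Lambda_n(a,b)$. The proof deforms a block of complexity two to an order of global dimension two and studies the centre of this order. Combined with coverings and Clifford theory, this gives the indecomposable modules of the tame blocks of a large class of finite group schemes.

## Introduction

By Drozd's theorem, a finite-dimensional algebra over an algebraically closed field is representation-finite, tame or wild. One expects a list of the indecomposable modules only in the first two cases. For the group algebra of a finite group scheme one therefore wants to know which algebras occur as tame blocks, and what their modules are.

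For principal blocks in odd characteristic, the first question was answered by Farnsteiner and Skowroński [12], Farnsteiner and Voigt [14] and Farnsteiner [10]. Kirchhoff [20] described the indecomposable modules of the domestic group schemes. In these works the trivial module is available, and tameness forces the group to be built from $SL(2)_1$.

Other blocks behave differently, since a Lie algebra with wild principal block may well have tame reduced enveloping blocks. Gordon and Premet [16] found these blocks for Lie algebras of reductive groups, using root systems and nilpotent orbits. Külshammer [21] treated Frobenius–Lusztig kernels. As far as we know, no description was available for a general restricted Lie algebra. We give one that uses no structure theory of Lie algebras.

For $n\ge1$ let $Q_n$ be the quiver with vertex set $\mathbb Z/n$ and arrows $x_i:i\to i+1$ and $y_i:i+1\to i$. Put $x=\sum x_i$ and $y=\sum y_i$. For multiples $a,b\geq 2$ of $n$ define
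$$\Lambda_n(a,b):=kQ_n/(xy,\ yx,\ x^a-y^b).$$

**Theorem.** *Let $\mathfrak g$ be a restricted Lie algebra over an algebraically closed field of characteristic $p>2$, and let $\chi\in\mathfrak g^*$. A block of $U_\chi(\mathfrak g)$ is tame if and only if it is Morita equivalent to some $\Lambda_n(a,b)$.*

The indecomposable modules of these algebras are strings and bands. They are recalled in section 1. Section 2 provides two families of wild algebras.

In section 3 we write a block of complexity at most two as $\Pi/(z_1,z_2)$, where $\Pi$ has global dimension two and $z_1,z_2$ are central. The idea of removing all but two of the defining central elements is taken from Avramov's work on complete intersections [1]. Orders of global dimension two were studied by Reiten and Van den Bergh [24].

Section 4 shows that tameness forces a linear combination $f$ of $z_1$ and $z_2$ to have leading term $xy$. In section 5 we lift this factorization to $\Pi$ and deduce the theorem. The argument also applies to quantum groups at roots of unity and to restricted rational Cherednik algebras.

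The last section passes to finite group schemes $\mathcal G$ for which $\mathcal G/\mathcal G_1$ is linearly reductive and the simple $\mathcal G^0$-modules are semisimple over $\mathcal G_1$. This class contains the amalgamated polyhedral group schemes of [20], and it places no condition on the Lie algebra.

We do not determine which triples $(n,a,b)$ occur. Characteristic $2$, and group schemes outside the class just described, are not treated.

Throughout, $k$ is algebraically closed and $\operatorname{char}k\neq2$. Modules are right modules, paths are composed from left to right, and $J$ denotes the radical of the algebra at hand. Tame algebras are understood to be representation-infinite.

## 1. The algebras $\Lambda_n(a,b)$ and their modules

The algebra $\Lambda=\Lambda_n(a,b)$ has the basis $e_ix^r$ $(0\le r\le a)$, $e_iy^s$ $(0<s<b)$. It is special biserial. It is also symmetric: a symmetrizing form $\varphi$ is given by the sum of the coefficients of the $e_ix^a$. The elements $x^n$ and $y^n$ are central, so that
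$$e_i\Lambda e_i=e_iZ(\Lambda).\tag{1}$$

A word $w=w_1\cdots w_m$ in the letters $x$ and $y^{-1}$ is *admissible* if it contains neither $x^a$ nor $y^{-b}$. For such a word and $i\in\mathbb Z/n$, the string module $M(w,i)$ has a basis $v_0,\dots,v_m$, with $v_t$ at the vertex $i+t$. The nonzero actions of arrows are $v_{t-1}x=v_t$ if $w_t=x$, and $v_ty=v_{t-1}$ if $w_t=y^{-1}$.

We call $w$ a *band* if $m$ is a positive multiple of $n$, all powers of $w$ are admissible, and $w$ is not a proper power of a word whose length is divisible by $n$. For a band $w$, $\lambda\in k^\times$ and $l\geq1$, replace each $kv_t$ by $k^l$ and identify the last space with the first by the Jordan block with eigenvalue $\lambda$. This gives the module $M(w,i,\lambda,l)$.

**Proposition 1.1** ([15], [27], [6]). *The algebra $\Lambda_n(a,b)$ is tame. The following is a complete list of its pairwise non-isomorphic indecomposable modules:*

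1. *the projective modules $e_i\Lambda$;*
2. *the modules $M(w,i)$ for admissible $w$;*
3. *the modules $M(w,i,\lambda,l)$ for bands $w$, where $(w_1\cdots w_m,i)$ is identified with $(w_2\cdots w_mw_1,i+1)$.*

For $a=b=2$ there are only finitely many bands, and $\Lambda$ is domestic. If, say, $a\ge3$, then products of $xy^{-1}$ and $x^2y^{-1}$ give exponentially many bands, so $\Lambda$ is not of polynomial growth.

## 2. Wild algebras with radical cube zero

We use two standard consequences of dimension counts in module varieties, see [23].

(T1) Call an algebraic family of nonzero modules, parametrized by a surface, *separated* if each indecomposable module is a direct summand of only finitely many members. A wild algebra has a separated family of indecomposable modules. An algebra which is not wild has no separated family, since its indecomposable modules of bounded dimension lie on finitely many curves.

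(T2) Let an algebra be given by an acyclic quiver with relations. It is wild if the Tits form
$$q(v)=\sum_iv_i^2-\sum_{\text{arrows }i\to j}v_iv_j+\sum_{\text{relations from }i\text{ to }j}v_iv_j$$
is negative on some dimension vector.

Let $C=kQ/I$, where $I$ is generated by the paths of length three and by quadratic relations. Denote by $m_{ij}$ the number of arrows $i\to j$.

* $C$ has *type* (W1) if exactly one quadratic relation starts at each vertex $i$, ending at some vertex $i'$, and there are positive integers $d_i$ with $\sum_jm_{ij}d_j=2d_i$ and $d_{i'}=d_i$.
* $C$ has *type* (W2) if there are commuting permutations $\sigma,\rho$ of the vertices such that the arrows are $x:i\to\sigma i$ and $y:i\to\rho i$, and the quadratic relations starting at $i$ are $x^2$ and $xy-q_iyx$ with $q_i\neq 0$.

The algebras of type (W2) are twisted coverings of the wild local algebra $k[x,y]/(x^2,xy^2,y^3)$ from Ringel's list [26].

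**Lemma 2.1.** *Algebras of type (W1) or (W2) are wild.*

*Proof.* Suppose that $C$ is $\mathbb Z^r$-graded. Forgetting the grading preserves indecomposability and identifies only shifts of a graded indecomposable module [17]. By (T1) and (T2) it therefore suffices to find a finitely supported vector with $q<0$ on the covering quiver.

In case (W1) we grade by path length and place $d$, $2d$, $d$ in the degrees $0,1,2$. Then $q=(6-8+1)\sum d_i^2<0$.

In case (W2) we put $\deg x=(1,0)$ and $\deg y=(0,1)$. A component of the covering quiver is the square grid $\mathbb Z^2$. Choose the dimensions

* $8$ at $(0,0)$ and at $(1,1)$;
* $12,9,6,3$ at $(1,0),(1,-1),(2,-1),(2,-2)$;
* $12,9,6,3$ at $(0,1),(0,2),(-1,2),(-1,3)$.

The support is a square with two arms, and the only relation on it belongs to the square. Hence $q=668-744+64=-12$. ∎

## 3. Deformations of blocks of complexity two

In sections 3 to 5 we consider a $k$-algebra $U$ and a central subalgebra $Z$ with the following property.

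**(F)** The algebra $Z$ is a smooth affine domain. The algebra $U$ has finite global dimension and is a free $Z$-module of finite rank. There is a $Z$-linear automorphism $\nu$ of $U$ of odd order such that $\operatorname{Hom}_Z(U,Z)$ is isomorphic, as a bimodule, to the twist of $U$ by $\nu$.

The enveloping algebra $U(\mathfrak g)$ of a restricted Lie algebra satisfies (F) with respect to its $p$-centre. Here $\nu$ sends $u\in\mathfrak g$ to $u\pm\operatorname{tr}(\operatorname{ad}u)$, so that $\nu^p=1$, see [13]. The quotients $U/\mathfrak mU$ by the maximal ideals $\mathfrak m$ of $Z$ are then the algebras $U_\chi(\mathfrak g)$.

Let $B$ be a block of $U/\mathfrak mU$. It is self-injective. Its *complexity* is the rate of growth of $\operatorname{Ext}^*_B(B/J,B/J)$. We may assume $N:=\dim Z\ge2$, by adjoining two polynomial variables to $U$ and $Z$.

**Proposition 3.1.** *If $B$ has complexity at least three, then $B$ is wild. Otherwise $B\cong\Pi/(z_1,z_2)$, where $\Pi$ is an algebra of finite global dimension which is free of finite rank over a central subalgebra $k[[z_1,z_2]]$, and is a Frobenius extension of it with Nakayama automorphism of odd order.*

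*Proof.* Let $k[[z_1,\dots,z_N]]$ be the completion of $Z$ at $\mathfrak m$. The block idempotent of $B$ lifts to a central idempotent of the completion of $U$, and $\nu$ fixes it. Let $\hat U$ be the corresponding direct factor. Put $U_j:=\hat U/(z_{j+1},\dots,z_N)$, $S:=B/J$ and $E_j:=\operatorname{Ext}^*_{U_j}(S,S)$. Thus $U_0=B$, and $E_N$ is finite-dimensional.

We use the cohomology operators of Gulliksen and Eisenbud [18], [8], [1]. Their construction only requires the regular sequence $z_1,\dots,z_N$ to be central. Lifting a projective resolution to $\hat U$ and writing the square of the lifted differential as $\sum z_it_i$ gives commuting operators $\xi_{j+1},\dots,\xi_N$ of degree two on $E_j$. On $E_0$ they come from $HH^2(B)$. A linear change of the $z_i$ changes the $\xi_i$ by the contragredient transformation. There are long exact sequences
$$\cdots\to E_{j-1}^{m-2}\xrightarrow{\ \xi_j\ }E_{j-1}^m\to E_j^m\to E_{j-1}^{m-1}\to\cdots$$
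compatible with the operators $\xi_i$ for $i>j$.

By descending induction, $E_0$ is finitely generated over $k[\xi_1,\dots,\xi_N]$. A self-injective algebra whose Ext algebra is finite over Hochschild cohomology in this way is wild if its complexity is at least three [3]. This is the first assertion.

If the complexity is at most two, then after a generic linear change $E_0$ is finitely generated over $k[\xi_1,\xi_2]$. The exact sequences show that $E_1$ is finitely generated over $k[\xi_2]$ and that $E_2$ is finite-dimensional. Hence $\Pi:=U_2$ has finite global dimension. Its other properties are inherited from $U$. ∎

From now on $B$ has complexity at most two, and we replace $B$ and $\Pi$ by their basic algebras. Let $Q$ be the quiver of $\Pi$, let $S_i$ be the simple modules, and let $d_i$ be the rank of $e_i\Pi$ over $k[[z_1,z_2]]$. Twisting by the Nakayama automorphism is an autoequivalence of odd order, again denoted by $\nu$. It induces an automorphism of $Q$ of odd order, and $d_{\nu i}=d_i$.

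Local duality gives perfect pairings
$$\operatorname{Ext}^s_\Pi(S_i,S_j)\times\operatorname{Ext}^{2-s}_\Pi(S_j,S_{\nu i})\to\operatorname{Ext}^2_\Pi(S_i,S_{\nu i})\cong k\tag{2}$$
by the Yoneda product [19, §3]. Serre duality is graded symmetric up to $\nu$, see [4, Appendix] and [25]. For $\nu i=i$ this means
$$\langle\alpha,\beta\rangle=-\langle\beta,\nu^{\pm1}\alpha\rangle\qquad(\alpha,\beta\in\operatorname{Ext}^1_\Pi(S_i,S_i)).$$
As $\nu$ has odd order, it does not act as $-1$. We record the consequence.

**(S)** If $\nu i=i$ and there is a loop at $i$, then the pairing on $\operatorname{Ext}^1_\Pi(S_i,S_i)$ is not symmetric.

**Lemma 3.2.**

(a) *$\Pi$ is the quotient of the completed path algebra of $Q$ by one relation for each vertex $i$. This relation goes from $i$ to $\nu i$, and its quadratic part is $\omega_i=\sum_\alpha\alpha\alpha^*$. Here $\alpha$ runs through the arrows starting at $i$, and the $\alpha^*$ form a basis of the span of the arrows ending at $\nu i$.*

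(b) *We have $\sum_jm_{ij}d_j=2d_i=\sum_jm_{ji}d_j$. The quiver $Q$ is strongly connected, and at each vertex as many arrows start as end.*

*Proof.* The groups $\operatorname{Ext}^2$ between simple modules count the minimal relations, and the quadratic parts of these are dual to the Yoneda product on $\operatorname{Ext}^1$. So (a) follows from (2). In particular $m_{ij}=m_{j,\nu i}$.

The minimal resolution of $S_i$ is
$$0\to e_{\nu i}\Pi\to\bigoplus_j(e_j\Pi)^{m_{ij}}\to e_i\Pi.$$
Comparing ranks gives the first equation in (b). The second equation and the last claim follow from $m_{ij}=m_{j,\nu i}$ and $\nu$-invariance. Finally, a connected quiver whose adjacency matrix has positive left and right eigenvectors is strongly connected. ∎

Let $\Gamma:=kQ/(\omega_i\mid i\in Q_0)$, graded by path length. The associated graded algebra $\operatorname{gr}\Pi$ is a quotient of $\Gamma$. Since the $\omega_i$ are linearly independent, the two algebras agree in degrees at most three. Put $\mathcal Z:=kz_1+kz_2\subseteq J$.

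**Lemma 3.3.** *If $\mathcal Z\not\subseteq J^2$, then $B$ is a Nakayama algebra.*

*Proof.* Let $z\in\mathcal Z$ have class $\ell\in\Gamma_1$, and suppose $\ell e_i\neq0$. For an arrow $\alpha:i\to j$ we have $\ell\alpha=\alpha\ell$ in $\Gamma_2$. The product $\ell\alpha$ can vanish only if $\omega_i$ is a tensor of rank one. In that case the loop $\ell e_i$ would be the only arrow starting at $i$, contrary to 3.2(b). Hence $\ell e_j\ne0$.

It follows that $\ell$ is a nonzero loop at every vertex. The quiver of $B$ is therefore contained in the quiver obtained by deleting one loop at each vertex of $Q$. The adjacency matrix of the latter has $d$ as a left and right eigenvector with eigenvalue $1$. Its components are thus strongly connected with spectral radius $1$, so they are oriented cycles. ∎

## 4. Central elements of degree two

We now assume $\mathcal Z\subseteq J^2$. For $z\in\mathcal Z$ let $\bar z\in\Gamma_2$ be its class. It commutes with the vertices and arrows, so it is central in $\Gamma$. Moreover,
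$$B/J^3\cong\Gamma/(\bar z_1,\ \bar z_2,\ \Gamma_{\ge3}).$$
If $\bar z_1=\bar z_2=0$, then $B/J^3$ has type (W1). For the rest of this section we suppose that $\bar z\ne0$ for some $z\in\mathcal Z$.

**Lemma 4.1.** *At each vertex of $Q$ exactly two arrows start and exactly two arrows end.*

*Proof.* Suppose not. By 3.2(b), $d$ is a positive additive function on the separated quiver of $Q$. The components of this quiver are therefore Euclidean diagrams. One of them, say $\Delta$, is not a cycle, so it is a tree. In particular there is a vertex $i$ at which only one arrow $i\to j$ starts and only one arrow ends.

We claim that $\bar z$ vanishes at all vertices of some $\nu$-orbit. If $\nu i=i$, the only path of length two from $i$ to $i$ is a multiple of $\omega_i$, so $\bar ze_i=0$. We may thus assume $\nu i\neq i$ and, after moving $i$ within its orbit, $\bar ze_i\ne0$.

Then there is an arrow $j\to i$. Hence $j$ is the only predecessor of both $i$ and $\nu i$, so $\nu j=j$. We have $d_j=2d_i$. The successors of $j$ therefore have total weight $4d_i$, and each has weight at least $d_j/2=d_i$. They include the orbit of $i$, whose size is odd and greater than one. So this orbit has size three, and there is exactly one further successor $l$, with $d_l=d_i$. This vertex is fixed by $\nu$, and only one arrow ends in it and starts at it. As above, $\bar ze_l=0$. The claim follows.

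Consider the covering of $\Gamma$ given by path length. Its vertices are the pairs $(i,t)$ with $t\in\mathbb Z$, and by 3.2(a) it is a stable translation quiver with $\tau^{-1}(i,t)=(\nu i,t+2)$. The component containing $\Delta$ is $\mathbb Z\Delta$, and it contains a lift of every vertex of $Q$. Since $\Delta$ is a tree, we can rescale the arrows so that the $\omega_i$ become the usual mesh relations.

The preprojective algebra of a Euclidean quiver is prime [2, Theorem 6.5]. So for every nonzero element $h$ of the mesh category and every $\tau$-orbit, there is a path $u$ starting in this orbit with $uh\ne0$. We apply this to a lift of a nonzero $\bar ze_m$ and to a $\tau$-orbit lying over the $\nu$-orbit found above. This gives $0\neq u\bar z=\bar zu=0$, a contradiction. ∎

It follows that all $d_i$ are equal.

**Lemma 4.2.** *Let $0\neq\alpha\in e_i\Gamma_1e_j$ and let $z\in\mathcal Z$.*

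(a) *Left multiplication by $\alpha$ is injective on $e_j\Gamma_2$.*

(b) *If $\bar z\ne0$, then $\bar z$ is nonzero at every vertex.*

(c) *If $\bar ze_i=\alpha\beta$ with $\beta\in e_j\Gamma_1e_i$, then $\bar ze_j=\beta\alpha$.*

*Proof.* (a) We may take $\alpha$ and $\gamma:i\to j'$ as the arrows starting at $i$. If $\alpha t=0$ in $\Gamma_3$, then in the path algebra
$$\alpha t=(\alpha\alpha^*+\gamma\gamma^*)u+c\,\alpha\omega_j+c'\gamma\omega_{j'}$$
with $u$ of degree one and $c,c'\in k$. Comparing the paths beginning with $\gamma$ gives $\gamma^*u=-c'\omega_{j'}$. Since $\omega_{j'}$ is a tensor of rank two, $u=0$. Hence $t=c\,\omega_j$.

(b) If $\bar ze_i=0$, then $\alpha\bar z=\bar z\alpha=0$, and so $\bar ze_j=0$ by (a). Now use that $Q$ is strongly connected.

(c) We have $\alpha(\beta\alpha-\bar ze_j)=\bar z\alpha-\alpha\bar z=0$. Apply (a). ∎

**Proposition 4.3.** *Either $B/J^3$ has type (W2), or $Q=Q_n$ for some $n$ and there are $f\in\mathcal Z$ and a choice of arrows such that $\bar fe_i=x_iy_i$ for all $i$.*

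*Proof.* An automorphism of $Q$ of odd order which fixes a vertex also fixes its at most two successors. Thus $\nu$ fixes either no vertex or all of them.

*Suppose that $\nu$ fixes no vertex.* By 4.2(b), every vertex $i$ has a successor $j$ with an arrow $j\to i$. There is no double arrow $i\to j$, since both arrows starting at $j$ would then end in $\nu i\ne i$. Let $j'$ be the other successor of $i$. If there were an arrow $j'\to i$, then $\{j,j'\}$ would be the set of predecessors of both $i$ and $\nu i$, and $\nu$ would fix $j$. So there is no such arrow.

Label $i\to j$ by $x$ and $i\to j'$ by $y$. The arrow $j\to i$ is then labelled $x$. Hence the arrows $x$ define an involution $\sigma$ of the vertices, and the arrows $y$ define a permutation $\rho$. Every nonzero $\bar z$ is, at each vertex, a nonzero multiple of $x^2$.

The arrow $j\to\nu i$ is labelled $y$. So the other arrow ending at $\nu i$, which starts at $j'$, is labelled $x$. Thus $\sigma\rho=\rho\sigma$, and $\omega_i$ is a multiple of $xy-q_iyx$ with $q_i\neq0$. Therefore $B/J^3$ has type (W2).

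*Suppose that $\nu$ fixes all vertices.* Then $m_{ij}=m_{ji}$. By (S), no vertex has exactly one loop. Hence $Q=Q_n$ for some $n\geq 1$.

If $n\ge3$, then $e_i\Gamma_2e_i$ is spanned by $x_iy_i$. By 4.2(b) we may take any $f$ with $\bar f\ne0$ and rescale the $y_i$.

Let $n=2$, and put $V=e_0\Gamma_1e_1$ and $V'=e_1\Gamma_1e_0$. There is an isomorphism $V\to V'$, $v\mapsto v'$, such that $\omega_0$ is proportional to $uv'-vu'$ for every basis $u,v$ of $V$. This identifies $e_0\Gamma_2e_0$ with $S^2V$, and each $\bar ze_0$ is a product of two linear forms.

If $\bar fe_0=uv'=vu'$ for some $f$ and some basis $u,v$, then $\bar fe_1=u'v$ by 4.2(c). We take $x_0=u$, $y_0=v'$, $x_1=u'$ and $y_1=v$.

Otherwise all $\bar ze_0$ are squares. As $\operatorname{char}k\ne2$, they span a line. By 4.2(b) the $\bar z$ also span a line. By 4.2(c) it is generated by an element with $\bar ze_0=uu'$ and $\bar ze_1=u'u$. For a basis $u,v$ we get
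$$uu'v=\bar zv=v\bar z=vu'u=uv'u,$$
so $u'v=v'u$ by 4.2(a). Hence $B/J^3$ has type (W2), with $u,u'$ labelled $x$ and $v,v'$ labelled $y$.

Finally let $n=1$. By the classification of nondegenerate bilinear forms in dimension two, the relation of $\Gamma$ is $xy-qyx$ or $xy-yx-y^2$. In the second case $\Gamma$ has no nonzero central element of degree two, as $\operatorname{char}k\neq2$. In the first case such an element exists only for $q=\pm1$, and $q=-1$ is excluded by (S). So $\Gamma=k[x,y]$. Either some $\bar f$ is a product of two independent linear forms, or the $\bar z$ span the line through a square. In the latter case $B/J^3$ has type (W2). ∎

## 5. Tame blocks of reduced enveloping algebras

**Proposition 5.1.** *In the second case of 4.3 we have $B\cong\Lambda_n(a,b)$ for some $a,b$.*

*Proof.* By 4.2(c) we have $y_ix_i=\bar fe_{i+1}=x_{i+1}y_{i+1}$ in $\Gamma$. So $x$ and $y$ commute in $\Gamma$, and $e_i\Gamma$ is spanned by the monomials $e_ix^ry^s$. A monomial of positive degree from $i$ to $i$ begins with $x_i$ or ends with $y_i$. For any lifts of the arrows to $\Pi$ we therefore have
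$$e_iJ^me_i\subseteq x_iJ^{m-1}+J^{m-1}y_i+J^{m+1}\qquad(m\geq 3).\tag{3}$$

Suppose $fe_i-x_iy_i\in J^m$ with $m\ge3$. By (3) we can change $x_i$ and $y_i$ by elements of $J^{m-1}$ so that the difference lies in $J^{m+1}$. Since $\Pi$ is complete, we obtain generators $x_i\in e_iJe_{i+1}$ and $y_i\in e_{i+1}Je_i$ with
$$x_iy_i=fe_i.$$

Left multiplication by $x_i$ is a map $e_{i+1}\Pi\to e_i\Pi$ between free $k[[z_1,z_2]]$-modules of equal rank. Its image contains $fe_i\Pi$, so it is injective. As $f$ is central, $x_i(y_ix_i-fe_{i+1})=0$. Hence $y_ix_i=fe_{i+1}$, that is,
$$xy=f=yx\quad\text{in }\Pi.$$

The relations $e_i(xy-yx)$ have nonzero quadratic parts. By 3.2(a) they are a complete set of relations for $\Pi$. Consequently the $e_ix^ry^s$ form a topological basis of $\Pi$, and the centre of $\Pi$ is $k[[x^n,xy,y^n]]$.

Choose $g$ with $\mathcal Z=kf+kg$. Since $B=\Pi/(f,g)$ is finite-dimensional,
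$$g\equiv ux^a-vy^b\pmod{xy}$$
with units $u\in k[[x^n]]$ and $v\in k[[y^n]]$, and with $a,b$ divisible by $n$. We have $a,b\geq2$ because $g\in J^2$. Multiplying by $x$ and by $y$ shows that $x^{a+1}=y^{b+1}=0$ in $B$. So we may replace $u$ and $v$ by their constant terms. Rescaling $x$ finishes the proof. ∎

**Theorem 5.2.** *Let $(U,Z)$ satisfy (F), and let $B$ be the basic algebra of a block of $U/\mathfrak mU$. Then exactly one of the following holds.*

(a) *$B$ is a Nakayama algebra, and so is representation-finite.*

(b) *$B\cong\Lambda_n(a,b)$ for some $n,a,b$, and so $B$ is tame.*

(c) *$B$ is wild. In this case $B$ has complexity at least three, or $B/J^3$ has type (W1) or (W2).*

*Proof.* Combine 3.1, 3.3, 4.3 and 5.1 with 1.1 and 2.1. ∎

For $U=U(\mathfrak g)$ this is the theorem of the introduction. Case (a) recovers Farnsteiner's description of the representation-finite blocks [9]. Together with section 1 we obtain the following.

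**Corollary 5.3.** *Let $p>2$ and let $B$ be a tame block of $U_\chi(\mathfrak g)$. Then $B$ is symmetric, and all entries of its Cartan matrix are equal. Its indecomposable modules are those listed in 1.1. If $B$ is of polynomial growth, then it is domestic and Morita equivalent to $\Lambda_1(2,2)$ or $\Lambda_2(2,2)$.*

**Example 5.4.** The non-simple blocks of $U_0(\mathfrak{sl}(2))$ are Morita equivalent to $\Lambda_2(2,2)$. For $\mathfrak{sl}(3)$, $p>3$ and $\chi$ regular nilpotent, a block of regular weight is a matrix algebra over the coinvariant algebra of the symmetric group $S_3$, see [22]. This algebra is $\Lambda_1(3,3)$. So non-domestic tame blocks do occur.

**Remark 5.5.** By [5], condition (F) holds with $\nu=1$ for the De Concini–Kac quantized enveloping algebras at odd roots of unity and for the rational Cherednik algebras at $t=0$. Hence 5.2 also describes the tame blocks of all their central reductions.

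## 6. Modules of tame blocks of finite group schemes

Let $X$ be an abelian group of odd order. Let $C$ be an $X$-graded basic algebra whose vertex idempotents are homogeneous and whose radical is graded. We denote the associated Galois covering by $\tilde C$. Any homogeneous choice of arrows for $C$ lifts to $\tilde C$, and so do homogeneous relations.

**Lemma 6.1.**

(a) *If $C/J^3$ has type (W1) or (W2), then $\tilde C/J^3$ has the same type.*

(b) *If $C\cong\Lambda_n(a,b)$, then $\tilde C$ is special biserial.*

*Proof.* We first make an observation. Let $V,V'$ be graded planes, and let $R\subseteq V\otimes V'$ be a graded plane on which the determinant does not vanish identically. Then every tensor of rank one in $R$ is homogeneous, and hence so are its factors.

This is clear if $R$ lies in a single degree. Otherwise $R$ has a basis in degrees $\delta\ne\delta'$. The degrees $2\delta$, $\delta+\delta'$ and $2\delta'$ are distinct, so the determinant is a monomial in the two coordinates. It therefore vanishes only on the coordinate axes.

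(a) In type (W1) the single relation at each vertex is homogeneous, and we pull back $d$.

In type (W2) the arrows $x$ are homogeneous modulo $J^2$. This is automatic for single arrows, and for double arrows it follows from the observation. Choose homogeneous complements $y$. Modulo $x^2$ the second relation retains the form $xy-q_iyx$. It is homogeneous because the space of relations is graded. So the presentation lifts.

(b) It suffices to find homogeneous arrows with respect to which $C$ is special biserial.

Let $a=b=2$. Then $J^3=0$, and multiplication gives a graded, nondegenerate, symmetric pairing on $J/J^2$. For $n=2$ choose a homogeneous basis of $e_0(J/J^2)e_1$ and the dual basis. For $n=1$ choose a homogeneous basis which is orthogonal or hyperbolic.

In the remaining cases there are homogeneous arrows $x_i,y_i$ with $xy,yx\in J^3$. For $n\geq3$ this is automatic. For $n\le2$ and $a,b\ge3$ it follows from the observation. If, say, $a=2<b$, then the classes of the $x_i$ span the kernel of the multiplication on $J/J^2$. This kernel is graded, and we choose homogeneous complements $y_i$.

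Now $J^m/J^{m+1}$ is spanned by the paths $e_ix^m$ and $e_iy^m$, so (3) holds in $C$. Correcting $x_i$ and $y_i$ by homogeneous elements, as in the proof of 5.1, we achieve $x_iy_i=0$. For $u\in e_{i+1}Ce_{i+1}$, equation (1) gives $x_iuy_i=0$. Hence
$$\varphi(y_ix_iu)=\varphi(x_iuy_i)=0.$$
As $\varphi$ is nondegenerate, $y_ix_i=0$. ∎

Now let $\operatorname{char}k=p>2$ and let $\mathcal G$ be a finite group scheme with Lie algebra $\mathfrak g$, so that $k\mathcal G_1\cong U_0(\mathfrak g)$. We assume:

**(G)** The group scheme $\mathcal G/\mathcal G_1$ is linearly reductive, and every simple $\mathcal G^0$-module is semisimple over $\mathcal G_1$.

The second condition is empty if $\mathcal G^0=\mathcal G_1$. It also holds if $\mathcal G$ lies in a smooth group with Lie algebra $\mathfrak g$, because a smooth group preserves the radical of $U_0(\mathfrak g)$. So (G) holds for the amalgamated polyhedral group schemes. It also holds for $H_1T_r$, where $T$ is a torus in an arbitrary smooth group $H$.

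By Nagata's theorem, $\mathcal G^0/\mathcal G_1$ is diagonalizable, its character group $X$ is a $p$-group, and $G:=\mathcal G(k)$ has order prime to $p$.

We recall the relevant Clifford theory [7]. Let $M$ be an indecomposable $\mathcal G^0$-module with stabilizer $G_M$. The endomorphism ring of $\operatorname{ind}_{\mathcal G^0}^{\mathcal G}M$, modulo its radical, is a twisted group algebra $k_\alpha G_M$. Each simple $k_\alpha G_M$-module $S$ determines an indecomposable direct summand $M_S$ of the induced module. Since $p\nmid|G|$, every indecomposable $\mathcal G$-module arises in this way, from a pair $(M,S)$ which is unique up to conjugation by $G$.

**Theorem 6.2.** *Suppose that $\mathcal G$ satisfies (G). Let $\mathcal B$ be a block of $k\mathcal G$, let $\mathcal B_0$ be a block of $k\mathcal G^0$ covered by $\mathcal B$, and let $\mathcal B_1$ be the block of $U_0(\mathfrak g)$ covered by $\mathcal B_0$. Then:*

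(a) *The blocks $\mathcal B$, $\mathcal B_0$ and $\mathcal B_1$ have the same representation type.*

(b) *If they are tame, then the basic algebra of $\mathcal B_0$ is special biserial. It is a Galois covering of some $\Lambda_n(a,b)$ whose group is an abelian $p$-group.*

(c) *In this case the non-projective indecomposable modules in the blocks covering $\mathcal B_0$ are exactly the modules $M_S$, where $M$ is a string or band module of $\mathcal B_0$. The pair $(M,S)$ is unique up to conjugation.*

*Proof.* For $\mathcal G^0$-modules $M$ and $M'$, the weight space decomposition under $\mathcal G^0/\mathcal G_1$ gives
$$\operatorname{Hom}_{\mathcal G_1}(M,M')=\bigoplus_{\lambda\in X}\operatorname{Hom}_{\mathcal G^0}(M,M'\otimes k_\lambda).\tag{4}$$

Let $L$ be a simple $\mathcal G^0$-module. By (4), $\operatorname{End}_{\mathcal G_1}(L)$ is a twisted group algebra of the stabilizer of $L$ in $X$. This stabilizer is a $p$-group, so the algebra is local. By (G) it is also semisimple. Hence $X$ acts freely on the simple $\mathcal G^0$-modules, and they remain simple over $\mathcal G_1$. Every simple $\mathcal G_1$-module arises in this way.

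By (4), the projective cover of $L$ restricts to the projective cover of its restriction. Apply (4) to a direct sum of representatives of the $X$-orbits of indecomposable projective modules. This gives an $X$-grading of the basic algebra of $U_0(\mathfrak g)$ as in 6.1, whose covering is the basic algebra of $k\mathcal G^0$. Thus the basic algebra of $\mathcal B_0$ is a connected component of the covering of the basic algebra of $\mathcal B_1$. In particular, the two blocks have the same complexity.

We now apply 5.2 to $\mathcal B_1$.

* If $\mathcal B_1$ is a Nakayama algebra, so is $\mathcal B_0$.
* If $\mathcal B_1$ has complexity at least three, then so has $\mathcal B_0$, and it is wild by [11].
* If $\mathcal B_1/J^3$ has type (W1) or (W2), then $\mathcal B_0$ is wild by 6.1(a) and 2.1.
* If $\mathcal B_1$ is Morita equivalent to $\Lambda_n(a,b)$, then $\mathcal B_0$ is special biserial by 6.1(b). It has complexity two, so it is representation-infinite, and it is tame by [27].

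It remains to compare $\mathcal B_0$ with $\mathcal B$. For a $\mathcal B_0$-module $M$ let $F(M)$ be the component of $\operatorname{ind}^{\mathcal G}_{\mathcal G^0}M$ in $\mathcal B$. The functor $F$ is exact. If $M$ is indecomposable, then $F(M)$ restricts to a direct sum of conjugates of $M$.

Let $E$ be indecomposable of length two, with composition factors $L$ and $L'$. If $F(L)\neq0$ and $F(L')=0$, then $F(E)\cong F(L)$ would restrict both to a semisimple module and to a nonzero sum of conjugates of $E$. This is impossible. Since $\mathcal B_0$ is connected and $F\neq0$, the functor $F$ kills no nonzero module.

Consequently $F$ sends a separated family of indecomposable modules to a separated family. The same holds for restriction from $\mathcal B$ to $\mathcal B_0$, because each indecomposable $\mathcal B$-module is a direct summand of $F(M)$ for every indecomposable summand $M$ of its restriction. The same two facts show that one block is representation-finite if and only if the other is. By (T1) we obtain (a), and (b) has been shown above.

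Assertion (c) follows from the classification of modules over special biserial algebras [27], [6] and the Clifford theory recalled before the theorem. ∎

**Remark 6.3.** For the non-simple blocks of the amalgamated polyhedral group schemes, $\mathcal B_1$ is Morita equivalent to $\Lambda_2(2,2)$. In that case the modules in 6.2(c) are realized explicitly in [20].
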